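\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Draw}{\textup{\textsc{Draw}}}
\newcommand{\Test}{\textup{\textsc{Test}}}
\newcommand{\Avoid}{\textup{\textsc{Avoid}}}
\newcommand{\true}{\textup{\textsc{true}}}
\newcommand{\false}{\textup{\textsc{false}}}
\SetKwProg{Fn}{Function}{:}{}
\SetKwFor{Loop}{loop}{}{}

\title{A Short Proof of Perfect Sampling of Graph Colorings with $3\Delta$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short recursive algorithm that, for an $n$-vertex graph of maximum degree $\Delta$ and any $k\ge 3\Delta$, outputs an exactly uniform proper $k$-coloring in expected time $O(n\Delta\log\Delta\log(nk))$. This reproves the theorem of Bhandari and Chakraborty (STOC 2020), who treated $k>3\Delta$, and saves a factor of at least $\Delta\log n$ in the time bound.

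The proof uses no Markov chain, no coupling and no outside result. Following the recursive approach of Anand and Jerrum (SIAM J.\ Comput., 2022), we simulate the answer to the question ``does $v$ have color $c$?'' by asking such questions about smaller graphs. Correctness follows by induction from one counting identity. The algorithm is fast because each question raises at most $15/16$ new questions on average.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph with $n$ vertices and maximum degree $\Delta$. A \emph{$k$-coloring} of $G$ is a map from its vertices to $[k]=\{1,\dots,k\}$ under which no edge is monochromatic. We wish to choose one uniformly at random. This task underlies the approximate counting of colorings~\cite{JVV}, and in statistical physics it is the simulation of the antiferromagnetic Potts model at zero temperature.

The standard question is how large $k$ must be in terms of $\Delta$ for an efficient sampler to exist. If a small error in total variation distance is allowed, Jerrum~\cite{Jerrum} showed that $k>2\Delta$ suffices. Vigoda~\cite{Vigoda} lowered the constant to $11/6$, and Chen, Delcourt, Moitra, Perarnau and Postle~\cite{CDMPP} went slightly below it. A recent preprint~\cite{Glauber} reports polynomial mixing of the Glauber dynamics for all $k\ge\Delta+2$.

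\subsection{Perfect sampling}

A \emph{perfect} sampler makes no error in its output distribution, although its running time may be random. As in~\cite{BC}, write $k_0(\Delta)$ for the least integer above which $k$-colorings can be sampled perfectly in expected time $\mathrm{poly}(k,n)$.

Huber~\cite{Huber98} proved $k_0(\Delta)\le\Delta^2+2\Delta$ by combining Propp and Wilson's coupling from the past (CFTP)~\cite{PW} with a bounding chain (see also~\cite{HN}). Bhandari and Chakraborty~\cite{BC} proved $k_0(\Delta)\le3\Delta$. Their sampler uses fair coins and, for every $k>3\Delta$, has expected running time
\begin{equation}\label{eq:BC}
O\big(n\log^2 n\cdot\Delta^2\log\Delta\log k\big).
\end{equation}
On top of CFTP, their proof needs two couplings of the Glauber update, a schedule of updates that leaves each vertex with at most two candidate colors, and a hitting-time bound for a random walk. By adding couplings and phases to this scheme, Jain, Sah and Sawhney~\cite{JSS} reached $(8/3+o(1))\Delta$ colors, and Ding, Liu, Yin and Zhou~\cite{DLYZ} reached $(5/2+o(1))\Delta$.

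There are also methods other than CFTP. G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP} correct a rapidly mixing chain by an exponential-time computation that is very rarely run. Their reduction is short and covers $k\ge 11\Delta/6$. However, it takes a mixing theorem as input, and its time bound is quadratic in $n$, so it does not give~\eqref{eq:BC}. K.~Bhandari and Huber~\cite{BH} use the randomness recycler to obtain linear expected time for $k>3.637\Delta+1$.\footnote{An earlier preprint of Huber~\cite{Huber20} announced a sampler of this type with fewer colors. We have not verified that argument, and quote the more recent paper.}

The work closest to ours samples one vertex at a time by recursion, an approach due to Anand and Jerrum~\cite{AJ}. He, Wang and Yin~\cite{HWY} combined it with Bernoulli factories, which turn coins of unknown bias into a coin whose bias is a prescribed function of theirs. Recent papers~\cite{DT,LWYZ} carry the approach to the uniqueness threshold of the hard-core model, among other spin systems. For colorings of general graphs, Liu, Wang and Yin~\cite{LWY} gave a local sampler for $k\ge65\Delta$, which traces the Glauber dynamics backwards in time.

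\subsection{Our contribution}

Edgeless graphs are trivial to color, so we assume $\Delta\ge1$. Logarithms in time bounds are taken to be at least $1$.

\begin{theorem}[Main result]\label{thm:main}
Given an $n$-vertex graph $G$ of maximum degree $\Delta$ and an integer $k\ge3\Delta$, Algorithm~\ref{alg:main} outputs an exactly uniform $k$-coloring of $G$. Its only source of randomness is independent fair coins, and its expected running time is $O(n\Delta\log\Delta\log(nk))$. In particular, $k_0(\Delta)\le 3\Delta$, and the bound~\eqref{eq:BC} holds.
\end{theorem}

Thus we keep every guarantee of the main theorem of~\cite{BC}, but do away with CFTP. For the rest of the proof, fix $\Delta$ and $k\ge3\Delta$.

To allow recursion we work with lists. An \emph{instance} $H$ is an induced subgraph of $G$ with a list $L(w)\subseteq[k]$ at each vertex $w$, such that
\begin{equation}\label{eq:inv}
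\deg_H(w)+\big|[k]\setminus L(w)\big|\le\Delta .
\end{equation}
In words, a vertex may lose one color for each neighbor that it loses. A \emph{coloring of $H$} is a proper coloring that gives each vertex a color from its list. By~\eqref{eq:inv},
\begin{equation}\label{eq:slack}
|L(w)|-\deg_H(w)\ge k-\Delta\ge2\Delta ,
\end{equation}
so $H$ can be colored greedily. Let $\chi_H$ denote a uniformly random coloring of $H$.

Write $H-v$ for the instance with $v$ deleted. For $c\in L(v)$, write $H^{v,c}$ for the instance obtained by deleting $v$ and removing $c$ from the lists of its neighbors. Conditioned on $\chi_H(v)=c$, the rest of $\chi_H$ is a uniform coloring of $H^{v,c}$. It is therefore enough to sample the color of one vertex.

\begin{lemma}\label{lm:main}
There is a procedure $\Draw(H,v)$, using fair coins, such that for every instance $H$ and vertex $v$ of $H$:
\begin{enumerate}[label=(\alph*)]
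\item its output has the distribution of $\chi_H(v)$;
\item its expected running time is $O(\Delta\log\Delta\log(nk))$, when $H$ is stored as in Section~\ref{sec:time}. Replacing $H$ by $H^{v,c}$ obeys the same bound.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\DontPrintSemicolon
$H\gets G$, with every list equal to $[k]$\;
\ForEach{vertex $v$ of $G$}{
  $\chi(v)\gets\Draw(H,v)$;\quad $H\gets H^{v,\chi(v)}$\;
}
\Return{$\chi$}\;
\caption{\textsc{SequentialSampler}}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:main}(a), each vertex receives its color with the conditional distribution that it has in a uniform coloring, given the colors already chosen. Hence the output is uniform. Summing Lemma~\ref{lm:main}(b) over the $n$ vertices gives the time bound.
\end{proof}

\paragraph{The key ideas:}
To draw the color of $v$, propose a color $c$ and accept it if no neighbor of $v$ has color $c$ in a random coloring of $H-v$. This calls for at most $\Delta$ tests of the form ``does $w$ have color $c$?''. Each answer is yes with probability at most $1/(2\Delta)$, so a test should be able to answer no, most of the time, without any recursion.

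The obstacle is that the exact probability of yes has an unknown denominator, the expected number of colors left free by the neighbors. We count the blocked colors \emph{by neighbor}, charging each to the first neighbor that uses it. The reciprocal of the denominator then becomes a geometric series with ratio at most $1/3$. A loop that inspects at most one randomly chosen neighbor per round simulates this series.

Several ingredients are borrowed. The recursion on list instances is that of Gamarnik and Katz~\cite{GK}. The early answer and the branching argument follow Anand and Jerrum~\cite{AJ}. Liu, Wang and Yin~\cite{LWY} already test for a single color instead of revealing a vertex's color, and they use a Bernoulli factory for division. Simulating a power series with coins is standard~\cite{NP}: our two loops are forms of the Bernoulli race~\cite{DHKN} and the two-coin algorithm~\cite{GLR}, and a series of the same shape is a motivating example in~\cite{DT}. What we add is the use of the count by neighbors inside this recursion. It makes the division elementary, and cheap enough for $3\Delta$ colors.

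\subsection*{Organisation of this paper}
Section~\ref{sec:proc} defines the procedures and proves Lemma~\ref{lm:main}. Section~\ref{sec:bottleneck}, which the proof does not need, explains where the argument stops.

\section{The procedures \Draw{} and \Test}\label{sec:proc}

\subsection{The distribution of the color at one vertex}

Fix an instance $H$ and a vertex $v$. Let $v_1,\dots,v_d$ be the neighbors of $v$ in $H$, let $\ell=|L(v)|$, and let $\psi=\chi_{H-v}$. For $c\in L(v)$ and $j\in[d]$, put
\[
q_c=\Pr\big[c\notin\{\psi(v_1),\dots,\psi(v_d)\}\big],\qquad
b_j=\Pr\big[\psi(v_j)\in L(v)\setminus\{\psi(v_1),\dots,\psi(v_{j-1})\}\big],
\]
and let $Z=\sum_{c\in L(v)}q_c$. So $q_c$ is the probability that $c$ is free for $v$, and $b_j$ is the probability that $v_j$ blocks a new color of $L(v)$.

\begin{lemma}\label{lm:identity}
For every $c\in L(v)$ we have $\Pr[\chi_H(v)=c]=q_c/Z$. Moreover, $Z=\ell-\sum_{j=1}^d b_j\ge2\Delta$.
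\end{lemma}

\begin{proof}
The colorings of $H$ that give $v$ the color $c$ correspond to the colorings of $H-v$ that leave $c$ free. Their number is thus proportional to $q_c$. Next, $Z$ is the expected number of free colors in $L(v)$. Each of the other colors in $L(v)$ is used by a first neighbor, so their expected number is $\sum_j b_j$. Finally, $Z\ge\ell-d\ge2\Delta$ by~\eqref{eq:slack}.
\end{proof}

\subsection{The procedures and their correctness}

Algorithm~\ref{alg:proc} defines \Draw{} and \Test, along with a helper \Avoid{} that runs a sequence of tests. Every random choice uses fresh coins, and the changes that a procedure makes to its instance are not seen by its caller. A \emph{round} is one iteration of the loop in \Draw{} or \Test. The numbers $q_c$, $b_j$ and $Z$ are never computed.

\begin{algorithm}[ht]
\DontPrintSemicolon
\Fn{$\Avoid(H,(w_1,\dots,w_m),c)$}{
  \For{$i=1,\dots,m$}{
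    \lIf{$\Test(H,w_i,c)$}{\Return{\false}}
    remove $c$, if present, from the list of $w_i$ in $H$\;
  }
  \Return{\true}\;
}
\BlankLine
\Fn{$\Draw(H,v)$}{
  \Loop{}{
    pick $c\in L(v)$ uniformly\;
    \lIf{$\Avoid(H-v,(v_1,\dots,v_d),c)$}{\Return{$c$}}
  }
}
\BlankLine
\Fn{$\Test(H,v,c)$}{
  \lIf{$c\notin L(v)$}{\Return{\false}}
  with probability $1-\frac1{\ell-d}$, \Return{\false}\;
  \Loop{}{
    pick $j\in[\ell]$ uniformly\;
    \lIf{$j>d$}{\Return{$\Avoid(H-v,(v_1,\dots,v_d),c)$}}
    $a\gets\Draw(H-v,v_j)$\;
    \lIf{$a\notin L(v)$ \textup{\textbf{or not}} $\Avoid\big((H-v)^{v_j,a},(v_1,\dots,v_{j-1}),a\big)$}{\Return{\false}}
  }
}
\caption{Drawing and testing a color. Here $v_1,\dots,v_d$ are the neighbors of $v$ in $H$, $L(v)$ is its list in $H$, and $\ell=|L(v)|$.}\label{alg:proc}
\end{algorithm}

\begin{lemma}\label{lm:correct}
For every instance $H$, vertex $v$ and color $c$, both $\Draw(H,v)$ and $\Test(H,v,c)$ halt with probability $1$, and
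\[
\Pr[\Draw(H,v)=c]=\Pr[\Test(H,v,c)=\true]=\Pr[\chi_H(v)=c].
\]
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Consider any graph with lists that is formed by $\Draw(H,v)$ or $\Test(H,v,c)$, or by one of their own calls to \Avoid. It arises from $H$ by deleting $v$, and possibly one $v_j$, and then removing a single color from the lists of some neighbors of the deleted vertices. So it satisfies~\eqref{eq:inv}, and the induction hypothesis applies to it. (If $H$ has one vertex, then $d=0$ and the hypothesis is not used.)

\emph{The calls to \Avoid.} In such a call $\Avoid(H',(w_1,\dots,w_m),c')$, the $i$th test is made on the instance whose colorings are the colorings of $H'$ that do not use $c'$ on $w_1,\dots,w_{i-1}$. By the chain rule, the call returns \false{} at its $i$th test with the probability that $w_i$ is the first of $w_1,\dots,w_m$ to have color $c'$ in $\chi_{H'}$. It returns \true{} with the probability that none of them has color $c'$.

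\emph{The procedure \Draw.} A round returns a given $c\in L(v)$ with probability $q_c/\ell$. Since $Z>0$, the loop halts with probability $1$, and its output is $c$ with probability $q_c/Z$.

\emph{The procedure \Test.} The case $c\notin L(v)$ is clear, so let $c\in L(v)$. In a round with $j\le d$, the color $a$ is distributed as $\psi(v_j)$. Given $a\in L(v)$, the call to \Avoid{} returns \true{} with probability
\[
\Pr\big[a\notin\{\psi(v_1),\dots,\psi(v_{j-1})\}\;\big|\;\psi(v_j)=a\big].
\]
Hence such a round is followed by another with probability $b_j$, and otherwise returns \false. A round with $j>d$ ends the loop, and returns \true{} with probability $q_c$. So \Test{} halts with probability $1$. Summing over the number $t$ of rounds before the last, it returns \true{} with probability
\[
\frac1{\ell-d}\cdot\sum_{t\ge0}\Big(\frac{b_1+\dots+b_d}{\ell}\Big)^{t}\cdot\frac{\ell-d}{\ell}\,q_c
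=\frac{q_c}{\ell-\sum_j b_j}.
\]
By Lemma~\ref{lm:identity}, both procedures give $\Pr[\chi_H(v)=c]$.
\end{proof}

\subsection{The number of tests}

The \emph{children} of a call to \Draw{} or \Test{} are the calls to \Test{} that it makes through \Avoid{} or \Draw, with no other call to \Test{} in between on the call stack.

\begin{lemma}\label{lm:children}
On every input, the expected number of children is at most $(5\Delta+1)/4$ for \Draw, and at most $15/16$ for \Test.
\end{lemma}

\begin{proof}
\Draw{} runs for $\ell/Z$ rounds in expectation. Its one successful round makes $d$ tests. A round fails at its $j$th test with probability
\[
\frac1\ell\sum_{c\in L(v)}\Pr[\,v_j\text{ is the first neighbor with color $c$ in }\psi\,]=\frac{b_j}{\ell}.
\]
The expected number of such rounds is therefore $b_j/Z\le1/(2\Delta)$, and the expected number of children is at most
\[
\Delta+\frac1{2\Delta}\sum_{j=1}^{\Delta}j=\frac{5\Delta+1}{4}.
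\]

\Test{} enters its loop with probability at most $1/(\ell-d)\le1/(2\Delta)$. Suppose that it does. Any $j>d$ ends the loop, so there are at most $\ell/(\ell-d)$ rounds in expectation. Each fixed $j$ is thus picked at most $1/(\ell-d)\le1/(2\Delta)$ times in expectation. A round with $j\le d$ contributes the children of one \Draw{} and at most $j-1$ more. There is at most one round with $j>d$, and it contributes at most $\Delta$. Altogether, the expected number of children is at most
\[
\frac1{2\Delta}\left[\Delta+\frac1{2\Delta}\sum_{j=1}^{\Delta}\Big(\frac{5\Delta+1}{4}+j-1\Big)\right]
=\frac{15\Delta-1}{16\Delta}<\frac{15}{16}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lm:main} and the running time}\label{sec:time}

Part (a) is contained in Lemma~\ref{lm:correct}. For part (b), group the tests made during $\Draw(H,v)$ into generations: its children, their children, and so on. Each call uses fresh coins, so Lemma~\ref{lm:children} applies to it conditionally on everything that happened before it began. The expected total number of tests is therefore at most
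\begin{equation}\label{eq:total}
\frac{5\Delta+1}{4}\sum_{t\ge0}\Big(\frac{15}{16}\Big)^t\le24\Delta .
\end{equation}

It remains to account for the bookkeeping. We count operations on words of $O(\log(nk))$ bits. These are additions, comparisons, memory accesses and draws of a word of fair bits, and each is charged time $O(\log(nk))$.

We keep one copy of the instance, and every procedure undoes its changes before returning. Besides the adjacency lists of $G$, we store at each vertex $w$ a deletion flag, its current degree, the number $|L(w)|$, and a balanced search tree holding the at most $\Delta$ colors of $[k]\setminus L(w)$. For $G$ itself this takes $O(n\Delta)$ operations to set up. Looking up, removing or restoring a color takes $O(\log\Delta)$ operations. Listing the neighbors of $v$, or passing to $H-v$ or $H^{v,c}$ and back, takes $O(\Delta\log\Delta)$.

For $m\le k$, we get an exactly uniform element of $[m]$ by drawing $\lceil\log_2m\rceil$ fair bits and retrying if the value is out of range. This takes at most two attempts on average, and it also supplies the coin of bias $1/(\ell-d)$. We get a uniform color of $L(v)$ by drawing from $[k]$ until we hit $L(v)$, which takes at most $3/2$ attempts on average.

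Now consider the work of a call outside its children, charging each step of \Avoid{} to the test made in that step. Both loops last at most $\ell/(\ell-d)\le3/2$ rounds on average. So \Draw{} costs $O(\Delta\log\Delta)$ expected operations, and so does the loop of \Test. That loop is entered with probability at most $1/(2\Delta)$, and the two lines before it cost $O(\log\Delta)$. Hence a test costs $O(\log\Delta)$ expected operations on every input. By~\eqref{eq:total}, $\Draw(H,v)$ takes $O(\Delta\log\Delta)$ expected operations in all, which proves part (b).\qed

\section{\texorpdfstring{The obstacle to reaching $k>2\Delta$}{The obstacle to reaching k > 2 Delta}}\label{sec:bottleneck}

The proof of Lemma~\ref{lm:correct} needs only $\ell-d\ge1$, so the sampler halts and is exact for every $k>\Delta$. More colors are needed only for speed. Let $k>2\Delta$ and $x=\Delta/(k-\Delta)<1$. With $k-\Delta$ in place of $2\Delta$, the proof of Lemma~\ref{lm:children} bounds the expected number of children of a test by
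\[
\frac x\Delta\left[\Delta+x\Big(\Delta+\frac{x(\Delta+1)}2+\frac{\Delta-1}2\Big)\right]\le x+\frac32x^2+\frac12x^3 .
\]
This is below $0.999$ when $k\ge2.92\Delta$, so Theorem~\ref{thm:main} extends to that range with a larger constant. The term $x$ pays for the numerator $q_c$, and alone it would allow every $k>2\Delta$. The other two terms pay for dividing by $Z$. Matching the thresholds of~\cite{JSS,DLYZ} by this method would require a cheaper division or a finer analysis.

\begin{thebibliography}{99}
\small

\bibitem{AJ} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J.\ Comput.}, 51(4):1280--1295, 2022.

\bibitem{BH} K.~Bhandari and M.~Huber. Proper colorings of a graph in linear time using a number of colors linear in the maximum degree of the graph. arXiv:2512.24522.

\bibitem{BC} S.~Bhandari and S.~Chakraborty. Improved bounds for perfect sampling of $k$-colorings in graphs. In \emph{STOC}, pages 631--642, 2020. arXiv:1909.10323.

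\bibitem{CDMPP} S.~Chen, M.~Delcourt, A.~Moitra, G.~Perarnau and L.~Postle. Improved bounds for randomly sampling colorings via linear programming. In \emph{SODA}, pages 2216--2234, 2019.

\bibitem{DT} E.~Davies and B.~Tan. Perfect marginal sampling throughout strict tree uniqueness. arXiv:2612.19537.

\bibitem{DLYZ} T.~Ding, H.~Liu, Y.~Yin and C.~Zhou. Tight bounds for sampling $q$-colorings via coupling from the past. In \emph{ICALP}, 2026. arXiv:2511.04982.

\bibitem{DHKN} S.~Dughmi, J.~Hartline, R.~Kleinberg and R.~Niazadeh. Bernoulli factories and black-box reductions in mechanism design. In \emph{STOC}, 2017.

\bibitem{GK} D.~Gamarnik and D.~Katz. Correlation decay and deterministic FPTAS for counting colorings of a graph. \emph{J.\ Discrete Algorithms}, 12:29--47, 2012.

\bibitem{Glauber} \emph{The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings.} Preprint, arXiv:2612.51126.

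\bibitem{GLMP} A.~G\"obel, J.~Liu, P.~Manurangsi and M.~Pappik. Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882.

\bibitem{GLR} F.~B.~Gon\c{c}alves, K.~{\L}atuszy\'nski and G.~O.~Roberts. Barker's algorithm for Bayesian inference with intractable likelihoods. \emph{Braz.\ J.\ Probab.\ Stat.}, 31(4), 2017.

\bibitem{HN} O.~H\"aggstr\"om and K.~Nelander. On exact simulation of Markov random fields using coupling from the past. \emph{Scand.\ J.\ Statist.}, 26(3), 1999.

\bibitem{HWY} K.~He, C.~Wang and Y.~Yin. Sampling Lov\'asz local lemma for general constraint satisfaction solutions in near-linear time. In \emph{FOCS}, 2022.

\bibitem{Huber98} M.~Huber. Exact sampling and approximate counting techniques. In \emph{STOC}, 1998.

\bibitem{Huber20} M.~Huber. Fewer colors for perfect simulation of proper colorings. arXiv:2004.08716.

\bibitem{JSS} V.~Jain, A.~Sah and M.~Sawhney. Perfectly sampling $k\ge(8/3+o(1))\Delta$-colorings in graphs. In \emph{STOC}, 2021. arXiv:2007.06360.

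\bibitem{Jerrum} M.~Jerrum. A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph. \emph{Random Structures Algorithms}, 7(2):157--165, 1995.

\bibitem{JVV} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret.\ Comput.\ Sci.}, 43:169--188, 1986.

\bibitem{LWY} H.~Liu, C.~Wang and Y.~Yin. Local Gibbs sampling beyond local uniformity. In \emph{SODA}, 2026. arXiv:2502.10795.

\bibitem{LWYZ} H.~Liu, C.~Wang, Y.~Yin and C.~Zhou. Exact local sampling from coupling independence. arXiv:2612.31093.

\bibitem{NP} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old. \emph{Ann.\ Appl.\ Probab.}, 15(1A):93--115, 2005.

\bibitem{PW} J.~Propp and D.~Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms}, 9:223--252, 1996.

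\bibitem{Vigoda} E.~Vigoda. Improved bounds for sampling colorings. \emph{J.\ Math.\ Phys.}, 41(3):1555--1569, 2000.

\end{thebibliography}
\end{document}
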